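\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\hh}{\overline{\mathcal H}}
\newcommand{\tH}{\widetilde{\mathcal H}}
\newcommand{\hur}{\mathrm{Hur}}
\newcommand{\ohur}{\overline{\mathrm{Hur}}}
\newcommand{\thur}{\widetilde{\mathrm{Hur}}}
\newcommand{\Dsyz}{D_{\mathrm{syz}}}
\newcommand{\Dazy}{D_{\mathrm{azy}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}[1]{$\overline{\text{#1}}$}
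\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Hodge classes of $W(E_6)$-covers and hyperelliptic curves]
{Hodge classes of $W(E_6)$-covers and the hyperelliptic curve of genus $11$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alexeev, Donagi, Farkas, Izadi and Ortega computed the Hodge classes attached
to the $25$ irreducible representations of $W(E_6)$ on the Hurwitz space which
uniformizes $\cA_6$. We give a short proof of their theorem that needs neither
a Riemann-Roch theorem for families nor a computer. One exact sequence shows
that each class is a multiple of the Hodge class of the hyperelliptic curve
with the same branch points, up to a correction read off from two or three
lines in a plane.
\end{abstract}

\maketitle

\section{Introduction}

Six is the first dimension in which the general principally polarized abelian
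variety fails to be a Prym variety. A substitute was proposed by Kanev
\cite{Ka}. Let $\hur$ be the space of degree $27$ covers $C\to\bP^1$ with
monodromy group $W:=W(E_6)$ and with $24$ branch points, the local monodromy at
each of them being a reflection. Incidence among the $27$ lines on a cubic
surface defines a correspondence on $C$, whose eigenvalue $-5$ singles out a
$6$-dimensional Prym-Tyurin variety in $JC$. Alexeev, Donagi, Farkas, Izadi and
Ortega \cite{ADFIO1} proved that the resulting map $PT\colon\hur\to\cA_6$ is
dominant.

To use $PT$ for divisor class calculations on $\overline{\cA}_6$, they work on
a partial compactification
\[
\thur=\hur\cup D_0\cup\Dsyz\cup\Dazy
\]
inside the space $\ohur$ of admissible covers. Along the three added divisors
two branch points collide, and the two reflections involved are respectively
equal, distinct and commuting, or non-commuting. Let $\lambda$ be the Hodge
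class of the curves $C$, and let $\lambda^{(-5)}$ be the class of the
$(-5)$-eigenbundle, which is the pull-back of the Hodge class of
$\overline{\cA}_6$. The following is \cite[Theorem 1.1]{ADFIO2}.

\begin{theorem}\label{thm:main}
On $\thur$ one has $6\lambda^{(-5)}=\lambda-\frac12[\Dsyz]$.
\end{theorem}

This relation comes from a more complete result. Let $\widetilde\bE$ be the
Hodge bundle of the Galois closures $\widetilde C$. Every representation $V$ of
$W$ gives a vector bundle $\bE_V:=\Hom_W(V,\widetilde\bE)$ and a class
$\lambda_V:=c_1(\bE_V)$. The ranks and classes for the $25$ irreducible
representations are determined in \cite[Section 3, Table 1]{ADFIO2}. We prove
that result in closed form.

\begin{theorem}\label{thm:25}
Let $V$ be a representation of $W$ of dimension $d$ and character $\chi$. Put
\[
a:=\frac{d-\chi(\mathrm{2c})}{2},\qquad
b:=\frac{d-\chi(\mathrm{2b})}{2},\qquad
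c:=\frac{d-\chi(\mathrm{3b})}{3},
\]
where $\mathrm{2c}$ is the class of reflections, and $\mathrm{2b}$,
$\mathrm{3b}$ are the classes of products of two reflections having order $2$,
$3$. Then $\rk\bE_V=12a-d+\dim V^W$, and on $\thur$
\[
\lambda_V=\frac{11a}{92}\Bigl([D_0]+4[\Dsyz]+3[\Dazy]\Bigr)
-\frac b4[\Dsyz]-\frac c3[\Dazy].
\]
\end{theorem}

The proof in \cite{ADFIO2} applies Grothendieck-Riemann-Roch to $25$ auxiliary
families of quotients of $\widetilde C$, in the manner of the proof by van der
Geer and Kouvidakis \cite{GK} of the formula of Kokotov, Korotkin and Zograf
\cite{KKZ}. It then eliminates the $\kappa$ and $\psi$ classes of
$\overline{\mathcal M}_{0,24}$ and inverts a $25\times25$ matrix by computer.
One could also specialize the formulas for arbitrary finite groups due to Tseng
\cite{Ts} or to Jarvis and Kimura \cite{JK}. These rest on the Riemann-Roch
theorem for stacks and on its Lefschetz version, respectively. The rank formula
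goes back to Chevalley and Weil \cite{CW}. Thus our contribution is the proof,
and not the statement.

Our approach is to compare $V$ with the sign representation $\eps$, which
corresponds to the hyperelliptic curve $y^2=\prod_{i=1}^{24}(x-p_i)$. Let
$\cF_V$ be the sheaf on $\bP^1$ of equivariant maps $\widetilde C\to V$. Its
pull-back to $\widetilde C$ is obtained from a trivial bundle by imposing $a$
linear conditions at each ramification point. The same is true of
$\cF_\eps^{\oplus a}\oplus\cO^{\oplus(d-a)}$. Pull-back by a finite flat cover
is injective on rational $K$-groups, so $\lambda_V=a\lambda_\eps$ as long as
the branch points stay distinct. When two of them collide the conditions may
become dependent, and counting the dependencies gives the terms in $b$ and $c$.

Of the works above, \cite{JK} is the closest to ours in that it also takes
place in $K$-theory. We borrow three classical ideas. Studying a bundle such as
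$\cF_V$ on a Galois cover is standard in the theory of parabolic bundles
\cite{Bi}. The injectivity just mentioned is the usual transfer argument. The
dihedral local models are familiar from Galois closures of generic projections
of surfaces \cite{MT}. In addition, the computation of $\lambda_\eps$, which we
include, is due to Cornalba and Harris \cite{CH}.

\section{The Weyl group of $E_6$ and its Hurwitz space}

This section fixes notation. We work over $\bC$, and divisor classes are taken
on stacks and with rational coefficients.

\subsection{Boundary divisors}\label{sec:boundary}
Let $\hh$ be the stack of connected admissible Galois $W$-covers
$[\widetilde C\to R,\,p_1,\dots,p_{24}]$ of stable pointed rational curves,
with a reflection as local monodromy at each $p_i$. It is smooth \cite{ACV},
and we write $q\colon\hh\to\ohur=\hh/S_{24}$ for the quotient map. Let
$\tH\subseteq\hh$ be the open substack where either $R$ is smooth, or $R$ has
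two components, one of which carries exactly two marked points. Put
$\thur:=\tH/S_{24}$. An identity of divisor classes on $\thur$ is the same as
an identity on $\ohur$ modulo the remaining boundary divisors.

At a boundary point of $\tH$, let $w_1,w_2$ be the monodromies at the two
distinguished points, so that $w_1w_2$ is the monodromy at the node. For
$m=1,2,3$, let $E_m$ be the reduced divisor along which $w_1w_2$ has order $m$.
By the deformation theory of admissible covers \cite{ACV}, if $\tau$ is a local
equation of $E_m$, then $\tau^m$ is a smoothing parameter for the node of $R$.
We normalize the boundary classes on $\thur$ as in \cite{ADFIO1,ADFIO2}:
\begin{equation}\label{eq:norm}
q^*[D_0]=2[E_1],\qquad q^*[\Dsyz]=[E_2],\qquad q^*[\Dazy]=2[E_3].
\end{equation}
Since $q^*$ is injective, it suffices to compute on $\tH$.

\subsection{The representations giving $\lambda$ and $\lambda^{(-5)}$}
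\label{sec:reps}
Let $V_{27}$ be the permutation representation on the lines of a smooth cubic
surface $\Sigma$, and let $V_6=\Pic(\Sigma)_\bC/\bC K_\Sigma$ be the reflection
representation. The curve $C$ is the quotient of $\widetilde C$ by the
stabilizer of a line, so its Hodge bundle is $\bE_{V_{27}}$. The Kanev
correspondence acts on it through the operator $\iota$ on $V_{27}$ which sends
a line to the sum of the ten lines meeting it.

Two incident lines meet one common line and two skew lines meet five. Hence
$(\iota-1)(\iota+5)=0$ on the vectors with coordinate sum zero. The remaining
eigenvalue is $10$ and the trace is $0$, so $-5$ has multiplicity $6$. The
lines meeting $\ell$ add up to $-5K_\Sigma-5\ell$ in $\Pic(\Sigma)$, so the
surjection $V_{27}\to V_6$ identifies the $(-5)$-eigenspace with $V_6$. Thus
\[
\lambda=\lambda_{V_{27}},\qquad\lambda^{(-5)}=\lambda_{V_6}.
\]
The classes 2c, 2b, 3b fix $15,7,9$ lines and have traces $4,2,3$ on $V_6$.
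Therefore
\begin{equation}\label{eq:abc}
(a,b,c)=(6,10,6)\ \text{for }V_{27},\qquad (1,2,1)\ \text{for }V_6,\qquad
(1,0,0)\ \text{for }\eps.
\end{equation}

\section{Twenty five Hodge classes from one}

We first replace the universal admissible cover by a flat cover of a
$\bP^1$-bundle. We then compare $\lambda_V$ with $\lambda_\eps$, and finally
compute $\lambda_\eps$.

\subsection{Covers with colliding branch points}
There is a finite surjective map $S\to\tH$ from a scheme
\cite[Proposition 2.6]{Vi}, and pull-back along it is injective on rational
divisor classes. After normalizing, discarding a subset of codimension two and
treating one component at a time, we may assume that $S$ is a smooth variety.
We keep the notation $E_m$ and $\tau$ for the pull-backs to $S$, which need not
be reduced.

Contracting the components of the curves $R$ that carry two marked points gives
a $\bP^1$-bundle $h\colon P\to S$ with sections $p_1,\dots,p_{24}$. Over $E_m$
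two of the sections meet. Their difference is a smoothing parameter for the
node of $R$, hence a unit times $\tau^m$. Let $Z\subseteq P$ be the codimension
two locus where sections meet. The universal Galois cover restricts to a cover
of $P\setminus Z$, which is \'etale off the sections and has the form
$z\mapsto z^2$ along them. Let
\[
f\colon X\longrightarrow P
\]
be the normalization of $P$ in this cover.

\begin{notation}
Let $W_m$ be the dihedral group of order $2m$ generated by the $m$ reflections
$(u,v)\mapsto(\zeta v,\zeta^{-1}u)$ of $\bC^2$, where $\zeta^m=1$. Its quotient
map $(uv,\,u^m+v^m)\colon\bC^2\to\bC^2$ is finite and flat.
\end{notation}

\begin{lemma}\label{lem:model}
Analytically near a point of $Z$ lying over $E_m$, there are a fibre coordinate
$x$ and an isomorphism $W_m\cong\langle w_1,w_2\rangle\subseteq W$ such that
$X$ is induced from the $W_m$-cover
\[
Y\colon\qquad uv=\tau^2,\qquad u^m+v^m=x.
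\]
The reflections of $W$ lying in $W_m$ are the $m$ reflections of $W_m$. The map
$(u,v)\colon Y\to\bC^2$ is flat, $f$ is flat, and $X\to S$ is a family of nodal
curves.
\end{lemma}

\begin{proof}
Choose $x$ so that the colliding sections are $x=\pm2\tau^m$. Choose a
neighborhood $U=S'\times\Delta$ missing the other sections, where $\Delta$ is a
disc and $S'$ is a ball so small that $\pm2\tau^m\in\frac12\Delta$. The cover
$Y\to U$ is the base change of the quotient map of $W_m$ by the flat map
$(\tau^2,x)\colon U\to\bC^2$. Hence $Y$ is flat over both $U$ and $\bC^2$. It
is a hypersurface, smooth outside the codimension two locus $u=v=\tau=0$, so it
is normal. Since $x^2-4\tau^{2m}=(u^m-v^m)^2$, it is \'etale over the
complement $U^\circ$ of the two sections.

The part of $U^\circ$ over $\{\tau\neq0\}$ is a bundle of twice punctured
discs, and its fundamental group surjects onto $\pi_1(U^\circ)$. This bundle
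has a constant section near the rim of $\Delta$, which extends over the ball
$S'$. Therefore $\pi_1(U^\circ)$ is generated by the two standard loops in one
fibre with $\tau\ne0$. Along these loops $X$ has monodromies $w_1,w_2$.

On the same fibre, $Y$ is the restriction of the connected cover
$\bC^*\to\bC$, $u\mapsto u^m+\tau^{2m}u^{-m}$, branched only at $\pm2\tau^m$.
Its two monodromies are thus reflections generating $W_m$. Sending them to
$w_1,w_2$ gives an isomorphism $W_m\cong\langle w_1,w_2\rangle$, which takes
reflections to reflections and rotations to elements of determinant $1$. Now
$X$ and $W\times^{W_m}Y$ have the same monodromy over $U^\circ$. Both are
normal, so they are isomorphic over $U$. Finally, $X\to S$ is smooth outside
$f^{-1}(Z)$ and has equation $uv=\tau^2$ along it.
\end{proof}

The family $X\to S$ coincides with the universal curve $\widetilde C$ over a
dense open set. The scheme of isomorphisms between two stable curves is finite
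over the base \cite[Theorem 1.11]{DM} and $S$ is normal, so the two families
have the same stable model, compatibly with $W$. Hence the Hodge bundle of
$X\to S$ is $\widetilde\bE$. Consider the vector bundle
\[
\cF_V:=(V\otimes f_*\cO_X)^W
\]
on $P$, whose sections are the equivariant maps from $X$ to $V$. Taking
invariants is exact, so Serre duality gives
\begin{equation}\label{eq:push}
h_*\cF_V=V^W\otimes\cO_S,\qquad
R^1h_*\cF_V=(V\otimes\widetilde\bE^\vee)^W=\bE_V^\vee.
\end{equation}

\subsection{The conditions imposed by the reflections}
For a reflection $w\in W$, let $X^w\subseteq X$ be its fixed subscheme. On
$X^w$ an equivariant map takes values in the subspace $V^w$, which has
codimension $a$ in $V$. We obtain a complex
\begin{equation}\label{eq:seq}
0\longrightarrow f^*\cF_V\longrightarrow V\otimes\cO_X
\stackrel{e}{\longrightarrow}\bigoplus_w\,(V/V^w)\otimes\cO_{X^w}
\longrightarrow\cT_V\longrightarrow0,
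\end{equation}
where $w$ runs over the reflections, $e$ is restriction, and $\cT_V$ is defined
as the cokernel of $e$.

\begin{lemma}\label{lem:seq}
The complex \eqref{eq:seq} is exact, $\cT_V$ is supported on $f^{-1}(Z)$, and
\[
\frac1{|W|}\,c_1(h_*f_*\cT_V)
=\Bigl(\frac a2-\frac b4\Bigr)[E_2]+\Bigl(a-\frac{2c}3\Bigr)[E_3].
\]
\end{lemma}

\begin{proof}
Outside $f^{-1}(Z)$ the divisors $X^w$ are disjoint, so $e$ is surjective
there. Where $f$ is \'etale we have $f^*\cF_V=V\otimes\cO_X$. Where $f$ is
$z\mapsto z^2$ with stabilizer $\langle w\rangle$, both $f^*\cF_V$ and $\ker e$
are generated by $V^w$ and by $z$ times the $(-1)$-eigenspace of $w$. Thus the
locally free sheaf $f^*\cF_V$ and the torsion-free sheaf $\ker e$ containing it
agree outside codimension two. As $X$ is normal, they are equal.

On the local model $Y$, the map $e$ is the flat pull-back of the graded map
\[
V\otimes\bC[u,v]\longrightarrow\bigoplus_w\,(V/V^w)\otimes\bC[L_w],
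\]
where $w$ runs over the reflections of $W_m$ and $L_w\subseteq\bC^2$ is the
line fixed by $w$. Let $\ell_m(V)$ be the dimension of its cokernel. This is
additive in the $W_m$-module $V$, and there are two kinds of irreducible
modules.

\smallskip
(i) \emph{A character on which exactly $k$ reflections act by $-1$.} In degree
$j$ the map evaluates binary forms of degree $j$ at $k$ distinct points of
$\bP^1$. Its cokernel has dimension $\max(k-1-j,0)$, so $\ell_m=\binom k2$.

\smallskip
(ii) \emph{The representation $\bC^2$ of $W_3$.} Here $V^w=L_w$, and the target
has dimension $3$ in each degree. In degree $0$ the map is injective, so its
cokernel has dimension $1$. In degree $1$ the kernel consists of the
endomorphisms of $\bC^2$ preserving three lines. These are the scalars, so the
map is onto. Multiplying by a general linear form shows that it is onto in all
higher degrees. Hence $\ell_3=1$.

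\smallskip
Now let $V$ be a representation of $W$. Its restriction to $W_2$ contains $b$
characters with $k=1$, and therefore $a-\frac b2$ characters with $k=2$. Its
restriction to $W_3$ contains $c$ copies of $\bC^2$, and therefore $a-c$ copies
of the sign character, for which $k=3$. Thus
\[
\ell_1(V)=0,\qquad\ell_2(V)=a-\tfrac b2,\qquad\ell_3(V)=3(a-c)+c=3a-2c.
\]
Each of the $\ell_m(V)$ composition factors of the cokernel pulls back to
$\cO_Y/(u,v)=\cO_S/(\tau^2)$, and $X$ consists locally of $|W|/2m$ copies of
$Y$. The divisor of the torsion sheaf $h_*f_*\cT_V$, which represents its first
Chern class, is therefore $\sum_m\frac{|W|}{2m}\,\ell_m(V)\cdot2E_m$.
\end{proof}

\subsection{Comparison with the sign representation}
We can now carry out the main step.

\begin{proposition}\label{prop:compare}
For every representation $V$ one has
\[
\rk\bE_V=a\rk\bE_\eps-(d-a)+\dim V^W,\qquad
\lambda_V=a\lambda_\eps-\frac b4[E_2]-\frac{2c}3[E_3].
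\]
\end{proposition}

\begin{proof}
Let $K$ be the Grothendieck group of coherent sheaves on $P$, tensored with
$\bQ$, and let $K^j\subseteq K$ be spanned by the sheaves supported in
codimension at least $j$. Put
\[
\xi:=\bigl([\cF_V]-d[\cO_P]\bigr)-a\bigl([\cF_\eps]-[\cO_P]\bigr)\in K,\qquad
\theta:=[f_*\cT_V]-a[f_*\cT_\eps]\in K^2.
\]
Applying $f_*$ to \eqref{eq:seq} and using the projection formula, we get
\[
[f_*\cO_X]\cdot\bigl([\cF_V]-d[\cO_P]\bigr)
=[f_*\cT_V]-a\sum_w[f_*\cO_{X^w}].
\]
Subtract $a$ times the same identity for $\eps$. The sums over $w$ cancel, and
we are left with $[f_*\cO_X]\cdot\xi=\theta$.

The class in $K^j/K^{j+1}$ of a sheaf supported in codimension at least $j$ is
determined by its lengths at the points of codimension $j$. Hence the vector
bundle $f_*\cO_X$ acts on $K^j/K^{j+1}$ as multiplication by its rank $|W|$.
Taking $j=0,1,2$ in turn, we find that $\xi\in K^1$, that $\xi\in K^2$, and
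that
\[
\xi\equiv\theta/|W|\pmod{K^3}.
\]
Now apply $h_!=h_*-R^1h_*$. By \eqref{eq:push},
\[
h_!\xi=a[\bE_\eps^\vee]-[\bE_V^\vee]+(\dim V^W-d+a)[\cO_S].
\]
Elements of $h_!K^3$ are supported in codimension at least two on $S$, so their
rank and first Chern class vanish. Since $Z$ is finite over $S$, we have
$h_!\theta=[h_*f_*\cT_V]-a[h_*f_*\cT_\eps]$. This class has rank zero, and
Lemma \ref{lem:seq} gives
$c_1(h_!\theta)/|W|=-\frac b4[E_2]-\frac{2c}3[E_3]$. Comparing ranks and first
Chern classes yields the two formulas.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:abc} and Proposition \ref{prop:compare},
\[
\lambda=6\lambda_\eps-\tfrac52[E_2]-4[E_3],\qquad
\lambda^{(-5)}=\lambda_\eps-\tfrac12[E_2]-\tfrac23[E_3].
\]
Hence $\lambda-6\lambda^{(-5)}=\frac12[E_2]$, which is the pull-back of
$\frac12[\Dsyz]$.
\end{proof}

\subsection{The hyperelliptic Hodge class}
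What remains is a special case of \cite[Proposition 4.7]{CH}, whose proof we
recall.

\begin{lemma}\label{lem:hyp}
One has $\rk\bE_\eps=11$ and
$46\lambda_\eps=11\bigl([E_1]+2[E_2]+3[E_3]\bigr)$.
\end{lemma}

\begin{proof}
By \eqref{eq:push}, $\bE_\eps$ is the Hodge bundle of the double cover
$X/\ker\eps=\operatorname{Spec}(\cO_P\oplus\cF_\eps)$ of $P$, which is branched
along the $24$ sections. \'Etale locally on $S$, choose a fibre coordinate $x$
for which all $p_i$ are finite, and write this cover as $y^2=\prod(x-p_i)$. The
forms $x^k\,dx/y$ with $0\le k\le10$ are a basis of $\bE_\eps$, also at the
nodal fibres. Let $\eta$ be their wedge product and let
$\delta:=\prod_{i<j}(p_i-p_j)$.

Translations of $x$ change neither $\delta$ nor $\eta^2$. The substitution
$x\mapsto tx$ multiplies them by $t^{276}$ and $t^{-132}$. When no $p_i$
vanishes, $x\mapsto1/x$ multiplies them by $(\prod p_i)^{-23}$ and
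$(\prod p_i)^{11}$. Thus $\delta^{11}\eta^{46}$ is independent of $x$ and
defines a global section of $(\det\bE_\eps)^{\otimes46}$. Its divisor is that
of $\delta^{11}$, namely $11\sum_m mE_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:25}]
Insert Lemma \ref{lem:hyp} into Proposition \ref{prop:compare} and use
\eqref{eq:norm}.
\end{proof}

\begin{remark}
Substituting the columns 1a, 2c, 2b, 3b of the character table of $W$
\cite[p.~27]{Atlas} into Theorem \ref{thm:25} gives Table \ref{tab}. Classes
and characters are named as in \cite{ADFIO2}, with a bar denoting the tensor
product with $\eps$. Every entry agrees with \cite[Table 1]{ADFIO2}, where
$a,b,c$ are called $a_{2c},a_{2b},a_{3b}$.
\end{remark}

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|ccc|c|ccc|}\hline
$V$ & $a$ & $b$ & $c$ & $\rk\bE_V$ & $D_0$ & $\Dsyz$ & $\Dazy$\\ \hline
1        & 0  & 0  & 0  & 0   & 0      & 0       & 0\\
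\ov{1}   & 1  & 0  & 0  & 11  & 11/92  & 11/23   & 33/92\\
10       & 5  & 4  & 4  & 50  & 55/92  & 32/23   & 127/276\\
6        & 1  & 2  & 1  & 6   & 11/92  & $-1/46$ & 7/276\\
\ov{6}   & 5  & 2  & 1  & 54  & 55/92  & 87/46   & 403/276\\
20a      & 10 & 12 & 6  & 100 & 55/46  & 41/23   & 73/46\\
15a      & 5  & 8  & 4  & 45  & 55/92  & 9/23    & 127/276\\
\ov{15a} & 10 & 8  & 4  & 105 & 55/46  & 64/23   & 311/138\\
15b      & 5  & 6  & 5  & 45  & 55/92  & 41/46   & 35/276\\
\ov{15b} & 10 & 6  & 5  & 105 & 55/46  & 151/46  & 265/138\\
20b      & 5  & 8  & 5  & 40  & 55/92  & 9/23    & 35/276\\
\ov{20b} & 15 & 8  & 5  & 160 & 165/92 & 119/23  & 1025/276\\
24       & 10 & 12 & 8  & 96  & 55/46  & 41/23   & 127/138\\
\ov{24}  & 14 & 12 & 8  & 144 & 77/46  & 85/23   & 325/138\\
30       & 10 & 14 & 9  & 90  & 55/46  & 59/46   & 27/46\\
\ov{30}  & 20 & 14 & 9  & 210 & 55/23  & 279/46  & 96/23\\
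60a      & 30 & 28 & 22 & 300 & 165/46 & 169/23  & 473/138\\
80       & 40 & 40 & 28 & 400 & 110/23 & 210/23  & 346/69\\
90       & 45 & 48 & 30 & 450 & 495/92 & 219/23  & 565/92\\
60b      & 25 & 28 & 21 & 240 & 275/92 & 114/23  & 181/92\\
\ov{60b} & 35 & 28 & 21 & 360 & 385/92 & 224/23  & 511/92\\
64       & 24 & 32 & 20 & 224 & 66/23  & 80/23   & 134/69\\
\ov{64}  & 40 & 32 & 20 & 416 & 110/23 & 256/23  & 530/69\\
81       & 36 & 42 & 27 & 351 & 99/23  & 309/46  & 90/23\\
\ov{81}  & 45 & 42 & 27 & 459 & 495/92 & 507/46  & 657/92\\ \hline
\end{tabular}
\medskip
\caption{The rank of $\bE_V$ and the coefficients of $\lambda_V$ for
irreducible $V$}
\label{tab}
\end{table}

\end{document}
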